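\documentclass[twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{latexsym}
\usepackage{theorem}
\usepackage{hyperref}

{\theorembodyfont{\itshape}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Condition}{Condition}}

{\theorembodyfont{\rmfamily}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}}

\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Invariant measures and the coding map of contractive Markov systems without continuity or domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Countable Markov systems on complete metric spaces with merely Borel measurable probability functions are studied. For every such system which contracts on average, and more generally for every synchronizing one, a necessary and sufficient recurrence condition for the existence of an invariant probability measure is obtained. The invariant measures are shown to correspond bijectively to the equilibrium states if the limit defining the coding map is taken in density. No dominating Markov chain, non-degeneracy or moment condition is required, and the ordinary limit suffices under a logarithmic moment condition. For uniformly continuous contractive systems, the existence of an asymptotic state is characterized as well. Finally, the regularity of the coding map on sets of large measure is determined. For contraction rate $a$, every H\"older exponent below $\log_2(1/a)$ is admissible, and this bound is not. Under a first moment condition, $a^n\psi(n)$ with a non-decreasing $\psi$ is a modulus of continuity for all such systems if and only if $\sum_n1/\psi(n)<\infty$.
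\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to determine when a {\it contractive Markov system} \cite{Wer1} has an invariant probability measure, and how well such measures are described by the coding map. These systems include countable Markov chains, $g$-functions, and iterated function systems with place-dependent probabilities which contract on average \cite{Is}, \cite{BDEG}.

For finite systems with an open partition, invariant measures were obtained by I.~Werner \cite{Wer1} on some locally compact spaces and by K.~Horbacz and T.~Szarek \cite{HS} on Polish spaces. The coding map $F$ was constructed in \cite{Wer3}. Countable systems with arbitrary Borel partitions were treated in \cite{Wer}, which is the work closest to ours and also supplies the existence results used in \cite{Wer13}. Its main theorem (Theorem 5 in the arXiv version) concerns uniformly continuous systems with a contraction rate $a$ and a finite first moment $b$, see \eqref{mom} below. It has three parts.

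(i) An {\it asymptotic state} exists if the system has a {\it dominating Markov chain} and the frequencies of the vertices are uniformly tight for some starting point.

(ii) Every equilibrium state comes from an invariant measure, and every invariant measure gives an asymptotic state, from which $F$ recovers it.

(iii) On sets of large measure, $F$ is locally H\"older continuous with the exponent $\frac12\log_2(1/a)$.

Under a further {\it non-degeneracy} assumption, this yields in \cite{Wer} an existence criterion for invariant measures and a bijection between them and the equilibrium states.

Related existence results come from two directions. The principle that a compact set which is visited with a positive frequency forces an invariant measure goes back to J.~C.~Oxtoby and S.~M.~Ulam \cite{OU}. It was developed for Feller operators in \cite{Fo}, \cite{LY}, \cite{Wi}, and T.~Szarek \cite{Sz} gave a version for equicontinuous chains on Polish spaces. The operators considered here need not be Feller. For $g$-measures, sufficient conditions are given in \cite{JOP} for countable alphabets, and in \cite{GP}, \cite{FGP} for finite alphabets and $g$-functions with a small set of discontinuities. (Uncountable families of maps, as in \cite{OS}, where the space is proper and the probabilities are Dini continuous, are outside our scope.)

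We strengthen all three parts of Werner's theorem (Theorem \ref{main}).

{\it Existence.} Every contractive Markov system has an invariant probability measure exactly when it visits a {\it regular} set with a positive frequency, and the frequency of such a set is the largest mass which an invariant measure gives to it. A similar condition characterizes the existence of asymptotic states. In particular, in (i) above, the first moment can be replaced with the uniform integrability of a logarithm, the domination with a local tightness, and the tightness on the vertices with a positive frequency of one vertex (Corollary \ref{cas}).

{\it The correspondence.} The invariant measures and the equilibrium states are in bijection, without any continuity or non-degeneracy assumption. With the coding map of \cite{Wer}, this holds under a logarithmic moment condition. If the limit in its definition is taken in density, no moment is needed.

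{\it Regularity.} The H\"older exponent can be any number below $\log_2(1/a)$, again without a moment condition. If $b<\infty$, then $a^n\psi(n)$ is a modulus of continuity whenever $\sum_n1/\psi(n)<\infty$. This fails for every non-decreasing $\psi$ with a divergent series, even for two affine contractions with constant probabilities (Theorem \ref{sharp}).

For the criterion for invariant measures and for the bijection, even the contraction can be weakened to an almost sure synchronization with no rate (Theorems \ref{bij} and \ref{ex}).

The notation is fixed in Section 2, and the results are proved in Section 3. Section 4 contains applications and examples which show that the remaining conditions cannot be omitted.

\section{Definitions and notation}

We mostly follow \cite{Wer}. Let $(K,d)$ be a complete metric space, not necessarily separable, and let $C_b(K)$ denote the bounded continuous real functions on it. A (countable) {\it Markov system} $\M=(K_{i(e)},w_e,p_e)_{e\in E}$ consists of a partition $(K_j)_{j\in N}$, $1\in N\subset\N=\{1,2,...\}$, of $K$ into non-empty Borel {\it vertex sets}, an at most countable set of edges $E$ with maps $i,t:E\longrightarrow N$, Borel maps $w_e:K_{i(e)}\longrightarrow K_{t(e)}$, and Borel functions $p_e:K\longrightarrow[0,1]$ which vanish outside $K_{i(e)}$ and satisfy $\sum_ep_e=1$. Each $w_e$ is extended to $K$ by a constant. Set $Uf:=\sum_ep_ef\circ w_e$, let $U^*$ be the adjoint operator on finite Borel measures, and let $P(\M)$ be the set of Borel probability measures $\mu$ with $U^*\mu=\mu$. The operator $U$ is {\it Feller} iff it maps $C_b(K)$ into itself.

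$\M$ is {\it contractive} with a rate $0<a<1$ iff
\begin{equation}\label{con}
\sum_{e\in E}p_e(x)d(w_ex,w_ey)\leq ad(x,y)\quad\mbox{for all }x,y\in K_j\mbox{ and }j\in N.
\end{equation}
It is {\it uniformly continuous} iff $w_e$ and $p_e$ are uniformly continuous on $K_{i(e)}$ for each $e$. In that case $\bar w_e$ and $\bar p_e$ denote their continuous extensions to the closure $\bar K_{i(e)}$, and $\bar p_e:=0$ elsewhere. $\M$ has a {\it dominating Markov chain} iff $\sum_{e,\,i(e)=j}\sup p_e<\infty$ for all $j\in N$.

For a word $u=(e_1,...,e_n)$, set
\[w_u:=w_{e_n}\circ...\circ w_{e_1},\qquad p_u(x):=p_{e_1}(x)p_{e_2}(w_{e_1}x)\cdots p_{e_n}(w_{e_{n-1}}\circ...\circ w_{e_1}x),\]
with $w_u=id$ and $p_u=1$ for the empty word. The word is a {\it path from} $j$ iff $i(e_1)=j$ and $i(e_{k+1})=t(e_k)$ for all $k<n$. This is the case if $p_u(x)>0$ for some $x\in K_j$. Let $P_x$ be the probability measure on $E^\N$ with $P_x((\sigma_1,...,\sigma_n)=u)=p_u(x)$.

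The {\it path space} $\Sigma_G$ is the set of $\sigma\in E^\Z$ with $i(\sigma_{k+1})=t(\sigma_k)$ for all $k$. Its metric is $d'(\sigma,\sigma'):=2^{-n}$, where $n$ is maximal with $\sigma_k=\sigma'_k$ for all $|k|<n$. Let $(S\sigma)_k:=\sigma_{k+1}$, and let $P_S(\Sigma_G)$ be the set of $S$-invariant Borel probability measures. Let $\F$ be the $\sigma$-algebra generated by $(\sigma_k)_{k\leq0}$, and $T_j:=\{\sigma\in\Sigma_G|\ t(\sigma_0)=j\}$. Each $\mu\in P(\M)$ defines $\Phi(\mu)\in P_S(\Sigma_G)$ by
\[\Phi(\mu)((\sigma_1,...,\sigma_n)=u):=\int p_ud\mu.\]
(The compactified code space of \cite{Wer} is not needed, as the states defined there are carried by $\Sigma_G$.)

Fix $x_j\in K_j$ for all $j\in N$. Set $L(x):=d(x,x_j)$ for $x\in K_j$, $c_e:=d(w_ex_{i(e)},x_{t(e)})$ and, for $R>0$,
\begin{equation}\label{mom}
b:=\sup_{x\in K}\sum_{e\in E}p_e(x)c_e,\qquad \beta(R):=\sup_{x\in K}\sum_{e\in E}p_e(x)\log\left(1+\frac{c_e}{R}\right).
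\end{equation}
Let $K'$ be the closure of the countable set of all points $w_ux_j$, where $j\in N$ and $u$ is a path from $j$, possibly empty. It is a Polish space.

A sequence $(y_n)$ in $K$ {\it converges in density} (or statistically) to $y$ iff $\{n|\ d(y_n,y)>\delta\}$ has density zero for every $\delta>0$. Equivalently, the Ces\`aro means of $\min\{1,d(y_n,y)\}$ tend to zero.

\section{Results}

Throughout, $\M$ is a countable Markov system on $(K,d)$.

\subsection{Equilibrium states}

For $\sigma\in\Sigma_G$ and $n\in\N$, set
\[X_n(\sigma):=w_{\sigma_0}\circ...\circ w_{\sigma_{1-n}}\left(x_{i(\sigma_{1-n})}\right).\]
Let $D$ be the set where $X_n$ converges, and $D_*\supset D$ the set where it converges in density. The {\it coding map} $F:\Sigma_G\longrightarrow K'$ is defined as the limit in density on $D_*$, and as $x_{t(\sigma_0)}$ elsewhere. On $D$, it agrees with the coding map of \cite{Wer}.

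Both $D_*$ and $F$ are $\F$-measurable. Indeed, for $z$ in a countable dense subset of $K'$, let $h_z$ be the upper limit of the Ces\`aro means of $\min\{1,d(X_n,z)\}$. Since $\min\{1,d(z,z')\}\leq h_z+h_{z'}$ and $K'$ is complete, $D_*=\{\inf_zh_z=0\}$. Moreover, $\min\{1,d(F,z)\}=h_z$ on $D_*$.

\begin{Definition}
Let $E_*(\M)$ be the set of $\Lambda\in P_S(\Sigma_G)$ such that $\Lambda(D_*)=1$ and
\[\Lambda(\sigma_1=e|\F)=p_e\circ F\quad\Lambda\mbox{-a.e. for all }e\in E.\]
For a uniformly continuous $\M$, define $\tilde E_*(\M)$ in the same way with $(\bar p_e\circ F)1_{T_{i(e)}}$ in place of $p_e\circ F$. The members of these sets are called {\it equilibrium states} and {\it asymptotic states} respectively. Those with $\Lambda(D)=1$ form the sets $E(\M)$ and $\tilde E(\M)$ of \cite{Wer}. We write $F(\Lambda)$ for the image measure.
\end{Definition}

\begin{Definition}
For $x\in K_j$ and $\sigma\in E^\N$, set $\Delta_n(x,\sigma):=d(w_ux,w_ux_j)$ with $u=(\sigma_1,...,\sigma_n)$. Under $P_x$, we write $\Delta_n$ for $\Delta_n(x,\cdot)$. We call $\M$ {\it synchronizing} iff each $w_e|_{K_{i(e)}}$ is continuous at the points where $p_e>0$, and $\Delta_n\to0$ $P_x$-a.e. for every $x\in K$.
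\end{Definition}

\begin{Lemma}\label{cs}
Suppose $\M$ is contractive with a rate $a$. Then $\M$ is synchronizing, and for all $x\in K$, $m\in\N$ and $\delta>0$,
\begin{equation}\label{geo}
\int\Delta_mdP_x\leq a^mL(x),\qquad P_x\left(\sup_{n\geq m}\Delta_n>\delta\right)\leq\frac{a^mL(x)}{\delta(1-a)}.
\end{equation}
\end{Lemma}
{\it Proof.} By \eqref{con}, $p_e(x)d(w_ex,w_ey)\leq ad(x,y)$ on $K_{i(e)}$, which gives the continuity. Iterating \eqref{con} gives the first inequality. The second follows by Markov's inequality, and it implies that $\Delta_n\to0$ $P_x$-a.e.
\hfill$\Box$

\begin{Remark}\label{dens}
If $(Y_k)_{k\in\Z}$ is a stationary real process and $r_n\to\infty$, then almost surely $\{n\in\N|\ Y_{-n}>r_n\}$ has density zero. Indeed, for every $R$, its upper density is at most the density of $\{n|\ Y_{-n}>R\}$. By Birkhoff's theorem, the latter exists, and its expectation is the probability of $Y_0>R$.
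\end{Remark}

\begin{Lemma}\label{proc}
Suppose $\M$ is synchronizing, and let $\mu\in P(\M)$.\\
(i) $\mu(K')=1$. In particular, $\mu$ is tight.\\
(ii) There is a stationary process $(Z_k,\sigma_k)_{k\in\Z}$ in $K'\times E$ such that $Z_k$ has the law $\mu$, $Z_{k+1}=w_{\sigma_{k+1}}Z_k$, and the conditional law of $(\sigma_{k+1},\sigma_{k+2},...)$ given $(Z_l,\sigma_l)_{l\leq k}$ is $P_{Z_k}$. The law of $\sigma=(\sigma_k)_{k\in\Z}$ is $\Phi(\mu)$.\\
(iii) Almost surely, $\sigma\in D_*$ and $F(\sigma)=Z_0$.
\end{Lemma}
{\it Proof.} (i) Let $O$ be the set of points at a distance greater than $\delta>0$ from $K'$. Then
\[\mu(O)=\int U^n1_Od\mu\leq\int P_x(\Delta_n>\delta)d\mu(x)\to0.\]

(ii) The Markov kernel which moves $(x,e')$ to $(w_ex,e)$ with probability $p_e(x)$ preserves the measure $B\times\{e\}\mapsto\int p_e1_B\circ w_ed\mu$. By (i), this measure is carried by the Polish space $K'\times E$, so Kolmogorov's theorem gives the process.

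(iii) Since $Z_k\in K_{i(\sigma_{k+1})}$ almost surely,
\begin{equation}\label{fb}
d(Z_0,X_n(\sigma))=\Delta_n\left(Z_{-n},(\sigma_{1-n},\sigma_{2-n},...)\right).
\end{equation}
Fix $\delta>0$. Let $\tau_k$ be the least $m$ such that $\Delta_n(Z_k,(\sigma_{k+1},\sigma_{k+2},...))\leq\delta$ for all $n\geq m$. The process $(\tau_k)$ is stationary and almost surely finite. By \eqref{fb}, $d(Z_0,X_n(\sigma))>\delta$ implies $\tau_{-n}>n$. By Remark \ref{dens}, such $n$ have density zero almost surely.
\hfill$\Box$

\begin{Theorem}\label{bij}
Suppose $\M$ is synchronizing. Then $\Phi$ is a bijection of $P(\M)$ onto $E_*(\M)$, and its inverse is $\Lambda\mapsto F(\Lambda)$.
\end{Theorem}
{\it Proof.} Let $\mu\in P(\M)$. By Lemma \ref{proc}, $\Phi(\mu)(D_*)=1$ and $F(\Phi(\mu))=\mu$. The conditional probability of $\sigma_1=e$ given $(Z_l,\sigma_l)_{l\leq0}$ is $p_e(Z_0)=p_e(F(\sigma))$, which is a function of $(\sigma_l)_{l\leq0}$. Hence $\Phi(\mu)\in E_*(\M)$.

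Conversely, let $\Lambda\in E_*(\M)$. Then $\Lambda(\sigma_1=e,\ p_e\circ F=0)=0$ for all $e$. So, for almost every $\sigma$, the point $F(\sigma)$ lies in $K_{i(\sigma_1)}$ and is a point of continuity of $w_{\sigma_1}|_{K_{i(\sigma_1)}}$. As $X_n(\sigma)\in K_{i(\sigma_1)}$ and $X_{n+1}(S\sigma)=w_{\sigma_1}X_n(\sigma)$, it follows that
\begin{equation}\label{equi}
F(S\sigma)=w_{\sigma_1}F(\sigma)\quad\mbox{for }\Lambda\mbox{-a.e. }\sigma.
\end{equation}
Therefore, for every bounded Borel $f$,
\[\int f\circ Fd\Lambda=\sum_{e\in E}\int_{\{\sigma_1=e\}}f\circ w_e\circ Fd\Lambda=\int(Uf)\circ Fd\Lambda.\]
That is, $F(\Lambda)\in P(\M)$. By \eqref{equi} and the shift-invariance, the conditional probability of $\sigma_{n+1}=e$ given $(\sigma_l)_{l\leq n}$ is $p_e(w_{\sigma_n}\circ...\circ w_{\sigma_1}F(\sigma))$. By induction, $\Lambda((\sigma_1,...,\sigma_n)=u|\F)=p_u\circ F$. Integration gives $\Lambda=\Phi(F(\Lambda))$.
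\hfill$\Box$

\subsection{A recurrence condition}

For $x\in K$, $n\in\N$ and a Borel set $A\subset K$, set
\[\alpha_n^x:=\frac1n\sum_{k=1}^n{U^*}^k\delta_x,\qquad\alpha(A):=\limsup_{n\to\infty}\sup_{x\in K}\alpha_n^x(A).\]
We call $\alpha(A)$ the {\it frequency} of $A$. For $\mu\in P(\M)$ we have $\int\alpha^x_n(A)d\mu(x)=\mu(A)$, and hence
\begin{equation}\label{triv}
\mu(A)\leq\alpha(A).
\end{equation}
The following sets will take over the role which compact sets play for Feller operators.

\begin{Definition}
A Borel subset $A$ of a vertex set is {\it tame} iff
\begin{eqnarray}
\inf_{E_0\subset E\mbox{\scriptsize\ finite}}\ \sup_{x\in A}P_x(\sigma_l\notin E_0)&=&0\quad\mbox{for all }l\in\N,\mbox{ and}\label{t1}\\
\lim_{m\to\infty}\ \sup_{x\in A}P_x\left(\sup_{n\geq m}\Delta_n>\delta\right)&=&0\quad\mbox{for all }\delta>0.\label{t2}
\end{eqnarray}
It is {\it regular} iff it is tame, closed in $K$, and the restriction $p_u|_A$ is continuous for every word $u$.
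\end{Definition}
Note that \eqref{t1} is automatic if only finitely many edges leave each vertex, and that, by \eqref{geo}, \eqref{t2} is automatic if $\M$ is contractive and $A$ is bounded. As functions on $K$, the $p_e$ may be discontinuous at every point of a regular set.

\begin{Lemma}\label{tight}
Let $A$ be tame and $(y_n)$ be any sequence in $K$. Then the restrictions of the measures $\alpha_n^{y_n}$ to $A$ are uniformly tight.
\end{Lemma}
{\it Proof.} Let $A\subset K_j$, $\delta>0$ and $0<\epsilon<1$. Choose $m$ such that the supremum over $A$ in \eqref{t2} is at most $\epsilon$. Choose an integer $m'\geq m/\epsilon$, and then a finite $E_0\subset E$ with $P_x(\sigma_1,...,\sigma_{m'}\in E_0)\geq1-\epsilon$ for all $x\in A$. Let $H$ be the finite set of the points $w_ux_j$, where $u$ is a word in $E_0$ of length at most $m'$. Let $H^\delta$ be its closed $\delta$-neighbourhood.

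Consider $Z_k:=w_{\sigma_k}\circ...\circ w_{\sigma_1}(y_n)$ under $P_{y_n}$, and let $k_1<k_2<...$ be the times $k\in[1,n]$ with $Z_k\in A$. Call such a time $k$ bad if one of $\sigma_{k+1},...,\sigma_{k+m'}$ is not in $E_0$, or if $\Delta_l(Z_k,(\sigma_{k+1},\sigma_{k+2},...))>\delta$ for some $l\geq m$. By the Markov property, the expected number of bad times is at most $2\epsilon n$.

Suppose that $s>m$, $k_s-k_{s-m}\leq m'$, and $k_{s-m}$ is not bad. Since $k_s-k_{s-m}\geq m$, we then have $Z_{k_s}\in H^\delta$. Furthermore, $\sum_{s>m}(k_s-k_{s-m})\leq mn$, so $k_s-k_{s-m}>m'$ for at most $mn/m'\leq\epsilon n$ indices $s$. Hence
\[\alpha_n^{y_n}\left(A\setminus H^\delta\right)\leq\frac mn+3\epsilon\quad\mbox{for all }n.\]
Each $\alpha_n^{y_n}$ is discrete. So, after adding finitely many points to $H$, the left-hand side is at most $4\epsilon$ for all $n$.

Now apply this with $2^{-r}\epsilon$ and $1/r$ in place of $\epsilon$ and $\delta$, for all $r\in\N$. The intersection of the resulting neighbourhoods is closed and totally bounded, hence compact. Its complement has mass at most $4\epsilon$ for each of the restrictions.
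\hfill$\Box$

We call a closed set $C\subset K$ a {\it Feller set} iff there is an algebra $\A$ of bounded Borel functions on $K$ such that $C_b(K)\subset\A$, $U\A\subset\A$, and $f|_C$ is continuous for all $f\in\A$. If $U$ is Feller, every closed set has this property, with $\A=C_b(K)$.

\begin{Lemma}\label{alg}
If $\M$ is synchronizing, then every regular set is a Feller set.
\end{Lemma}
{\it Proof.} Let $A$ be regular. For each word $u$, the set $A_u:=\{x\in A|\ p_u(x)>0\}$ is open in $A$, and $w_u|_{A_u}$ is continuous. Let $\A$ consist of the bounded Borel $f$ such that $f\circ w_u|_{A_u}$ is continuous for all $u$, including the empty word. This is an algebra which contains $C_b(K)$, and its members are continuous on $A$.

Let $f\in\A$ and $y_r\to y$ in $A_u$. The functions $p_e\circ w_u=p_{ue}/p_u$ are continuous on $A_u$ and add up to one. So, by Scheff\'e's lemma, $\sum_e|p_e(w_uy_r)-p_e(w_uy)|\to0$. If $p_e(w_uy)>0$, then $y\in A_{ue}$, and therefore $f(w_{ue}y_r)\to f(w_{ue}y)$. Thus $Uf(w_uy_r)\to Uf(w_uy)$. That is, $Uf\in\A$.
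\hfill$\Box$

\begin{Proposition}\label{inv}
Suppose $A$ is tame or compact, and $\bar A$ is a Feller set. Then for every sequence $(y_n)$ in $K$ there is a Borel measure $\theta$ with $U^*\theta=\theta$ such that
\[\theta(\bar A)\geq\limsup_{n\to\infty}\alpha_n^{y_n}(A)\quad\mbox{and}\quad\int fd\theta\leq\limsup_{n\to\infty}\int fd\alpha_n^{y_n}\]
for all non-negative $f\in C_b(K)$. In particular, $\theta(K)\leq1$.
\end{Proposition}
{\it Proof.} By Lemma \ref{tight} and Prokhorov's theorem, there is a subsequence $(\nu_k)$ of $(\alpha_n^{y_n})$ whose restrictions to $A$ converge weakly on $\bar A$ to a measure $\nu$ of mass $\limsup_n\alpha_n^{y_n}(A)$. Let $\A$ be an algebra as above for $\bar A$, and set $\ell(f):=\liminf_k\int fd\nu_k$. Then $\ell$ is superadditive. Also $\ell(Uf)=\ell(f)$, because $|\int(Uf-f)d\alpha^x_n|\leq2\sup|f|/n$.

Let $\Theta$ be the set of all finite Borel measures $\lambda$ on $K$ with
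\[\int fd\lambda\leq\ell(f)\quad\mbox{for all non-negative }f\in\A.\]
Its members have mass at most one. It contains $\nu$, since the members of $\A$ are continuous on $\bar A$. It is stable under $U^*$ and under increasing limits.

We claim that $\Theta$ also contains the least upper bound $\lambda\vee\lambda'$ of any two of its members. By the Hahn decomposition, $\lambda\vee\lambda'=1_B\lambda+(1-1_B)\lambda'$ for a Borel set $B$. For a continuous $g:K\longrightarrow[0,1]$ and a non-negative $f\in\A$,
\[\int fgd\lambda+\int f(1-g)d\lambda'\leq\ell(fg)+\ell(f(1-g))\leq\ell(f).\]
A finite Borel measure on a metric space is inner regular with respect to closed sets. So we can let $g\to1_B$ in $\mathcal{L}^1(\lambda+\lambda')$, which proves the claim.

Now set $\theta_0:=\nu$ and $\theta_{r+1}:=\theta_r\vee U^*\theta_r$. These measures increase to some $\theta\in\Theta$ with $\theta\geq\nu$ and $U^*\theta\leq\theta$. As $U^*\theta$ and $\theta$ have the same finite mass, they are equal.
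\hfill$\Box$

\begin{Theorem}\label{ex}
Suppose $\M$ is synchronizing.\\
(i) If $A$ is regular and $\alpha(A)>0$, then $P(\M)$ is not empty and
\[\alpha(A)=\max_{\mu\in P(\M)}\mu(A).\]
(ii) If $P(\M)$ is not empty, then $\alpha(A)>0$ for some compact regular $A$.\\
(iii) If $U$ is Feller, then $P(\M)$ is not empty if and only if $\alpha(A)>0$ for some tame $A$.
\end{Theorem}
{\it Proof.} (i) Choose $(y_n)$ with $\limsup_n\alpha_n^{y_n}(A)=\alpha(A)$. By Lemma \ref{alg}, Proposition \ref{inv} applies. The measure $\mu:=\theta/\theta(K)\in P(\M)$ satisfies $\mu(A)\geq\alpha(A)$, and \eqref{triv} gives the rest.

(ii) Let $\mu\in P(\M)$ and $\mu(K_j)>0$. Recall that $\mu$ is tight. By the theorems of Lusin and Egorov, there is a compact $A\subset K_j$ with $\mu(A)>0$ on which the countably many functions $p_u$ are continuous and the following countably many convergences are uniform:
\[P_x(\sigma_l\notin E_m)\to0\quad\mbox{and}\quad P_x\left(\sup_{n\geq m}\Delta_n>1/l\right)\to0\quad\mbox{as }m\to\infty,\ l\in\N.\]
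Here $E_m$ are finite sets increasing to $E$. Then $A$ is regular, and $\alpha(A)>0$ by \eqref{triv}.

(iii) The necessity follows from (ii). The sufficiency follows from Proposition \ref{inv} as in (i).
\hfill$\Box$

\begin{Remark}
If $K$ is separable, the same proofs give a criterion for an arbitrary Markov system: $P(\M)$ is not empty if and only if $\alpha(A)>0$ for a compact $A$ on which all $p_u$ and $w_u$ are continuous. Synchronization is what allows one to test sets which are far from compact, such as balls in a Banach space.
\end{Remark}

\subsection{Contractive Markov system}

\subsubsection{The completed system}

Suppose $\M$ is contractive and uniformly continuous. We are going to realize its asymptotic states as equilibrium states of a larger system $\hat\M$, whose associated objects will carry a hat.

Set $\hat K_j:=\bar K_j\times\{j\}$ for $j\in N$, and $\hat K_0:=\{\dagger\}$ with $\dagger:=(x_1,0)$. The union $\hat K$ of these sets is complete in the metric $d(x,y)+1_{\{j\neq j'\}}$ between $(x,j)$ and $(y,j')$. For $e\in E$, set
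\[\hat w_e(x,i(e)):=(\bar w_ex,t(e)),\qquad\hat p_e(x,i(e)):=\bar p_e(x).\]
By Fatou's lemma, $\sum_{e\in E}\hat p_e\leq1$. At each vertex, including $0$, add one edge with the constant map to $\dagger$ and the remaining probability. Again by Fatou's lemma, $\hat\M$ satisfies \eqref{con}. Its base points are $(x_j,j)$ and $\dagger$.

We identify $x\in K_j$ with $(x,j)$. Then $K_j$ is dense in $\hat K_j$, and $\hat P_x=P_x$ for $x\in K$. For every path $u$ in $E$, $\hat p_u$ and $\hat w_u$ are continuous on the vertex set from which $u$ starts.

\begin{Lemma}\label{hat}
$\tilde E_*(\M)=\{\hat\Phi(\hat\mu)|\ \hat\mu\in P(\hat\M),\ \hat\mu(\{\dagger\})=0\}$.
\end{Lemma}
{\it Proof.} For $\hat\mu\in P(\hat\M)$ we have $\hat\mu(\{\dagger\})=\hat\Phi(\hat\mu)(\sigma_0\notin E)$. So, by Theorem \ref{bij}, the right-hand side consists of the members of $E_*(\hat\M)$ which are carried by $\Sigma_G$. On $\Sigma_G$, $\hat X_n=(X_n,t(\sigma_0))$. Hence $\hat D_*\cap\Sigma_G=D_*$, and on this set $\hat p_e\circ\hat F=(\bar p_e\circ F)1_{T_{i(e)}}$ for all $e\in E$. Thus the defining equations for $e\in E$ are the same on both sides. They imply that $\sum_{e\in E}\hat p_e\circ\hat F=1$ almost everywhere, which gives the equations for the added edges.
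\hfill$\Box$

\subsubsection{Main theorem}

For $Q\subset\Sigma_G$ and $n\in\N$, set
\[\omega_Q(n):=\sup\left\{d(F(\sigma),F(\sigma'))|\ \sigma,\sigma'\in Q,\ d'(\sigma,\sigma')\leq2^{-n}\right\}.\]

\begin{Theorem}\label{main}
Suppose $\M$ is contractive with a rate $0<a<1$.

(i) $P(\M)$ is not empty if and only if $\alpha(A)>0$ for some bounded regular $A$. If $\M$ is uniformly continuous, then $\tilde E_*(\M)$ is not empty if and only if $\alpha(A)>0$ for some bounded tame $A$. If, moreover, $\limsup_n\alpha_n^{x_0}(A)>0$ for such a set and some $x_0\in K$, then there is $\Lambda\in\tilde E_*(\M)$ such that $\limsup_n\alpha_n^{x_0}(K_j)>0$ for all $j$ with $\Lambda(T_j)>0$.

(ii) $\Phi:P(\M)\longrightarrow E_*(\M)$ is a bijection with the inverse $F$. Moreover, $\Phi(\mu)\in E(\M)$ whenever
\begin{equation}\label{log}
\int\sum_{e\in E}p_e\log(1+c_e)d\mu<\infty.
\end{equation}
If $\beta(1)<\infty$, then $E(\M)=\Phi(P(\M))$ and, in the uniformly continuous case, $\tilde E(\M)=\tilde E_*(\M)$.

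(iii) For every $0<\gamma<\log_2(1/a)$ there are Borel sets $Q_1\subset Q_2\subset...\subset\Sigma_G$ such that $\Phi(\mu)(Q_k)\to1$ for all $\mu\in P(\M)$ and
\[\omega_{Q_k}(n)\leq2\cdot2^{-\gamma n}\quad\mbox{for all }n\geq k.\]

(iv) Suppose $b<\infty$, and let $\psi:\N\longrightarrow(0,\infty)$ satisfy $\sum_n1/\psi(n)<\infty$. Then there are Borel sets $Q_1\subset Q_2\subset...\subset D$ such that, for all $\mu\in P(\M)$ and $n\geq k$,
\[\Phi(\mu)(\Sigma_G\setminus Q_k)\leq\sum_{m\geq k}\frac1{\psi(m)}\quad\mbox{and}\quad\omega_{Q_k}(n)\leq\frac{2b}{1-a}\,a^n\psi(n).\]
\end{Theorem}
{\it Proof.} (i) The first assertion follows from Lemma \ref{cs} and Theorem \ref{ex}. Suppose $\M$ is uniformly continuous.

Let $A\subset K_j$ be bounded and tame, and let $\limsup_n\alpha_n^{y_n}(A)>0$. Set $\hat A:=\bar A\times\{j\}$. For $l\in\N$ and $\epsilon>0$, \eqref{t1} gives a finite $E_0\subset E$ with $\sum_{u\in E_0^l}\hat p_u\geq1-\epsilon$ on $A$, and by continuity the same holds on $\hat A$. So $\hat A$ satisfies \eqref{t1}, and $\hat p_u=0$ on $\hat A$ for every word $u$ which contains an added edge. Being closed and bounded, $\hat A$ is therefore regular for $\hat\M$.

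By Lemma \ref{alg} and Proposition \ref{inv}, $\hat\M$ has a finite invariant measure $\theta$ with $\theta(\hat A)>0$. Since the indicator function of each $\hat K_{j'}$ is continuous,
\[\theta(\hat K_{j'})\leq\limsup_{n\to\infty}\alpha_n^{y_n}(K_{j'})\quad\mbox{for all }j'\in N.\]
As $\delta_\dagger$ is invariant, removing the atom of $\theta$ at $\dagger$ and normalizing gives $\hat\mu\in P(\hat\M)$. By Lemma \ref{hat}, $\Lambda:=\hat\Phi(\hat\mu)\in\tilde E_*(\M)$, and $\Lambda(T_{j'})=\hat\mu(\hat K_{j'})$. This proves the sufficiency and, with $y_n=x_0$, the last assertion.

Conversely, suppose $\tilde E_*(\M)$ is not empty, and take $\hat\mu$ as in Lemma \ref{hat}. Then $\hat P_y(E^\N)=1$ for $\hat\mu$-a.e. $y$. As $\hat\mu$ is tight, there are $j\in N$ and a compact set $C\subset\hat K_j$ of such points with $\eta:=\hat\mu(C)>0$. Let $n\in\N$. Since $\int\hat\alpha_n^y(C)d\hat\mu(y)=\eta$, there are $y_n\neq\dagger$ and a finite set $W_n$ of paths in $E$ from the vertex of $y_n$, of lengths between $1$ and $n$, such that
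\[\hat w_uy_n\in C\mbox{ for all }u\in W_n\quad\mbox{and}\quad\sum_{u\in W_n}\hat p_u(y_n)>\frac{n\eta}2.\]
Choose $z_n\in K$ so close to $y_n$ in $\hat K$ that the last inequality holds at $z_n$ and each $w_uz_n$, $u\in W_n$, is at a distance less than $1/n$ from $C$. Set
\[A:=\{w_uz_n|\ n\in\N,\ u\in W_n\}\subset K_j.\]
Then $A$ is bounded, $\alpha(A)\geq\eta/2$, and $A\cup C$ is compact in $\hat K$. On $A\cup C$, the continuous functions $\sum_{u\in E_0^l}\hat p_u$ increase to $1$ as the finite set $E_0$ increases to $E$. By Dini's theorem, they do so uniformly. Thus $A$ is tame.

(ii) The bijection is given by Lemma \ref{cs} and Theorem \ref{bij}. For the rest of the proof, let $(Z_k,\sigma_k)$ be the process associated with $\mu\in P(\M)$ in Lemma \ref{proc}. Let $a<\rho<1$. By \eqref{geo}, \eqref{fb} and Markov's inequality conditionally on $Z_{-n}$, the event $d(Z_0,X_n)>\rho^nL(Z_{-n})$ has probability at most $(a/\rho)^n$. Hence, almost surely,
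\begin{equation}\label{ev}
d(Z_0,X_n(\sigma))\leq\rho^nL(Z_{-n})\quad\mbox{for all large }n.
\end{equation}
Set $V_k:=\log(1+L(Z_k))$ and $\Delta:=\Delta_1(Z_0,(\sigma_1,\sigma_2,...))$. As $L(Z_1)\leq\Delta+c_{\sigma_1}$,
\[V_1-V_0\leq\log(1+c_{\sigma_1})+\frac{\Delta}{1+L(Z_0)}.\]
By \eqref{geo} and \eqref{log}, the right-hand side is integrable. So, by Birkhoff's theorem, $(V_0-V_{-n})/n$ converges almost surely in $[-\infty,\infty)$. By stationarity, it tends to zero in probability. Thus $V_{-n}/n\to0$ almost surely, and \eqref{ev} gives $\Phi(\mu)(D)=1$.

If $\beta(1)<\infty$, then \eqref{log} holds for all $\mu$. In the uniformly continuous case, $\hat\beta(1)\leq\beta(1)$ by Fatou's lemma, so the same applies to $\hat\M$. Lemma \ref{hat} then gives $\tilde E(\M)=\tilde E_*(\M)$.

(iii) Choose $a<\rho<r<1$ and $0<\epsilon<1$ with $r^{1-\epsilon}\leq2^{-\gamma}$. Set $B(\sigma):=\{m\in\N|\ d(F(\sigma),X_m(\sigma))>r^m\}$ and
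\[Q_k:=\left\{\sigma\in D_*\left|\ \#(B(\sigma)\cap[1,n])<\frac{\epsilon n}2\mbox{ for all }n\geq k\right.\right\}.\]
By \eqref{ev}, every large $m\in B(\sigma)$ satisfies $L(Z_{-m})>(r/\rho)^m$. So, by Remark \ref{dens}, $B(\sigma)$ has density zero almost surely, and $\Phi(\mu)(Q_k)\to1$.

Let $n\geq k$ and $\sigma,\sigma'\in Q_k$ with $d'(\sigma,\sigma')\leq2^{-n}$. The interval $((1-\epsilon)n,n]$ contains at least $\epsilon n$ integers, so one of them, $m$, is in neither $B(\sigma)$ nor $B(\sigma')$. Since $X_m(\sigma)=X_m(\sigma')$,
\[d(F(\sigma),F(\sigma'))\leq2r^m\leq2r^{(1-\epsilon)n}\leq2\cdot2^{-\gamma n}.\]

(iv) We first recall an estimate from \cite{Wer}. The inequality $UL\leq aL+b$ gives $U^nL\leq a^nL+b/(1-a)$. Hence
\[\int\min\{L,R\}d\mu=\int U^n\min\{L,R\}d\mu\leq\int\min\left\{a^nL+\frac b{1-a},R\right\}d\mu.\]
Letting $n\to\infty$ and then $R\to\infty$ yields $\int Ld\mu\leq b/(1-a)$. So, by \eqref{geo} and \eqref{fb},
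\[\int d(F,X_n)d\Phi(\mu)\leq\frac{b}{1-a}a^n.\]
Let $Q_k$ be the set of $\sigma\in D$ with $d(F(\sigma),X_n(\sigma))\leq ba^n\psi(n)/(1-a)$ for all $n\geq k$. Since $\beta(1)\leq b$, $\Phi(\mu)(D)=1$ by (ii), and Markov's inequality gives the first bound. The second holds because $d'(\sigma,\sigma')\leq2^{-n}$ implies $X_n(\sigma)=X_n(\sigma')$.
\hfill$\Box$

The next theorem shows that the summability in (iv) is the exact condition. With $\psi=1$, it also shows that (iii) fails for $\gamma=\log_2(1/a)$, whatever the constant.

\begin{Theorem}\label{sharp}
Let $0<a<1$, and let $\psi:\N\longrightarrow(0,\infty)$ be non-decreasing with $\sum_n1/\psi(n)=\infty$. Then there is a contractive Markov system with the rate $a$, consisting of two affine contractions of a compact convex subset of $\ell^1$ with constant probabilities, such that, for its unique invariant measure $\mu$,
\[\limsup_{n\to\infty}\frac{\omega_Q(n)}{a^n\psi(n)}=\infty\quad\mbox{for every Borel }Q\mbox{ with }\Phi(\mu)(Q)>0.\]
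\end{Theorem}
{\it Proof.} Fix $a<q<1$, and set $\varphi(n):=\psi(n)\sum_{m\leq n}1/\psi(m)$. Then $\varphi$ is non-decreasing, $\varphi/\psi\to\infty$, and $\sum_n1/\varphi(n)=\infty$ by the Abel--Dini theorem. For $k\in\N$, let $s_k$ be the least $n$ with $\varphi(n)>q^{1-k}$. Then
\begin{equation}\label{lev}
q^{1-k}<\varphi(n)\leq q^{-k}\ \mbox{ for }s_k\leq n<s_{k+1},\quad\mbox{and so}\quad\sum_kq^k(s_{k+1}-s_k)=\infty.
\end{equation}

First, we construct a Sidon set by the usual greedy method. Choose successively integers $t_k\in[s_k,s_k+k^3)$ different from all $t_h+t_j-t_l$ and $(t_h+t_j)/2$ with $h,j,l<k$. This is possible, as at most $k(k-1)^2$ values are excluded. The $t_k$ are then distinct, and every non-zero integer has at most one representation as a difference of two members of $\Gamma:=\{t_k|\ k\in\N\}$.

Now we define the system. Let $K:=\{(y_n)_{n\geq0}\in\ell^1|\ 0\leq y_n\leq(a/q)^n\}$ be the only vertex set, $E:=\{0,1\}$, $p_1:=q$ and $p_0:=1-q$. Set $m_n(e):=e/q$ for $n\in\Gamma$, $m_n(e):=1$ for $n\notin\Gamma$, and
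\[(w_ey)_0:=e,\qquad(w_ey)_n:=a\,m_n(e)y_{n-1}\quad\mbox{for }n\geq1.\]
Each $w_e$ maps $K$ into itself and has a Lipschitz constant at most $a/q<1$. Since $\sum_ep_em_n(e)=1$ for all $n$, \eqref{con} holds with equality. We have $D=\Sigma_G$. By Theorem \ref{bij}, there is exactly one invariant measure $\mu$, and $\Lambda:=\Phi(\mu)$ is the Bernoulli measure. By induction on $n$,
\begin{equation}\label{coord}
F(\sigma)_n=a^n\sigma_{-n}\prod_{t\in\Gamma,\ t\leq n}\frac{\sigma_{t-n}}q.
\end{equation}

Next, we show that the product is large infinitely often. Set $J_k:=\N\cap[s_k+2k^3,s_{k+1})$ and $J:=\bigcup_kJ_k$. For $n\in J_k$, we have $\Gamma\cap[1,n]=\{t_1,...,t_k\}$, and the event
\[G_n:=\{\sigma|\ \sigma_{t_l-n}=1\mbox{ for }l=1,...,k\}\]
has probability $q^k$. It depends only on coordinates in $[1-n,-k^3)$. Hence $G:=\limsup_{n\in J}G_n$ is a tail event of $(\sigma_{-n})_{n\geq0}$. By \eqref{lev} and $\sum_kk^3q^k<\infty$, we have $\sum_{n\in J}\Lambda(G_n)=\infty$. By the Sidon property, two different events $G_n$ and $G_{n'}$ share at most one coordinate, so
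\[\Lambda(G_n\cap G_{n'})\leq q^{-1}\Lambda(G_n)\Lambda(G_{n'}).\]
The Kochen--Stone inequality \cite{KS} states that, for events with a divergent sum of probabilities,
\[\Lambda(G)\geq\limsup_{r\to\infty}\frac{\left(\sum_{n\leq r}\Lambda(G_n)\right)^2}{\sum_{n,n'\leq r}\Lambda(G_n\cap G_{n'})},\]
where the indices run through $J$. Thus $\Lambda(G)\geq q$, and $\Lambda(G)=1$ by Kolmogorov's zero-one law.

Finally, let $\Lambda(Q)>0$, and set $C_n(\sigma):=\{\sigma'|\ d'(\sigma,\sigma')\leq2^{-n}\}$. By the martingale convergence theorem, there is $\sigma\in Q\cap G$ with $\Lambda(Q|C_n(\sigma))\to1$. Given $C_n(\sigma)$, the probability of $\sigma'_{-n}\neq\sigma_{-n}$ is at least $\min\{q,1-q\}$. So for every large $n$ there is $\sigma'\in Q\cap C_n(\sigma)$ with $\sigma'_{-n}\neq\sigma_{-n}$. If $n\in J_k$ and $\sigma\in G_n$, then also $\sigma'\in G_n$, and by \eqref{coord} and \eqref{lev},
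\[\omega_Q(n)\geq|F(\sigma)_n-F(\sigma')_n|=a^nq^{-k}\geq a^n\varphi(n).\]
This happens for infinitely many $n$, and $\varphi/\psi\to\infty$.
\hfill$\Box$

\subsubsection{Invariant measures}

We now give conditions under which a tame set with a positive frequency is easy to find.

\begin{Condition}\label{lt}
For every bounded subset $B$ of a vertex set and every $\epsilon>0$, there is a finite $E_0\subset E$ with $\sum_{e\notin E_0}p_e\leq\epsilon$ on $B$.
\end{Condition}

\begin{Condition}\label{ui}
$\beta(R)\to0$ as $R\to\infty$.
\end{Condition}

A dominating Markov chain implies Condition \ref{lt}. Since $\beta(R)\leq b/R$, a finite $b$ implies Condition \ref{ui}. In turn, Condition \ref{ui} implies $\beta(1)<\infty$, as $\beta(1)\leq\log R+\beta(R)$ for $R\geq1$.

We call $x_0\in K$ {\it vertex recurrent} iff $\limsup_n\alpha_n^{x_0}(K_j)>0$ for some $j\in N$. We call it {\it edge tight} iff the probability vectors $(\int p_ed\alpha_n^{x_0})_{e\in E}$, $n\in\N$, are uniformly tight on $E$.

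\begin{Lemma}\label{suf}
Suppose $\M$ is contractive.\\
(i) Under Condition \ref{lt}, every bounded Borel subset of a vertex set is tame.\\
(ii) Under Condition \ref{ui}, $\lim_{R\to\infty}\limsup_n\alpha_n^x(L>R)=0$ for all $x\in K$.\\
(iii) Suppose Condition \ref{ui} holds. If $x_0$ is edge tight, or if Condition \ref{lt} holds and $x_0$ is vertex recurrent, then $\limsup_n\alpha_n^{x_0}(A)>0$ for some bounded tame $A$.
\end{Lemma}
{\it Proof.} (i) Let $A\subset K_j$ and $R>0$ with $L\leq R$ on $A$. We prove \eqref{t1} by induction. For $l=1$, it is Condition \ref{lt}. Suppose it holds up to $l$. Then there is a finite set $W$ of paths from $j$ of length $l$ with $\sum_{u\in W}p_u\geq1-\epsilon$ on $A$. By \eqref{geo}, $P_x(\Delta_l>R/\epsilon)\leq\epsilon$ for $x\in A$. So, with probability at least $1-2\epsilon$, the position at time $l$ is within $R/\epsilon$ of one of the points $w_ux_j$, $u\in W$, and in the same vertex set. Condition \ref{lt} now gives a finite $E_0$ with $P_x(\sigma_{l+1}\notin E_0)\leq3\epsilon$ on $A$.

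(ii) This is a drift argument of Foster--Lyapunov type. Let $\beta(R)<\infty$, $V:=\log(1+L/R)$ and $\kappa:=\log(2/(1+a))$. Since $L(w_ex)\leq d(w_ex,w_ex_{i(e)})+c_e$ on $K_{i(e)}$, Jensen's inequality and \eqref{con} give
\[UV\leq\log\left(1+\frac{aL}R\right)+\beta(R)\leq V-\kappa1_{\{L>R\}}+\beta(R).\]
Applying $U^k$ and summing over $k=1,...,n$ yields $\kappa\alpha_n^x(L>R)\leq UV(x)/n+\beta(R)$.

(iii) In the vertex recurrent case, by (i) and (ii), we can take $A:=K_j\cap\{L\leq R\}$ with a large $R$. Let $x_0$ be edge tight. For $h:=\sum_{e\notin E_0}p_e$,
\[\int P_y(\sigma_l\notin E_0)d\alpha_n^{x_0}(y)=\int U^{l-1}hd\alpha_n^{x_0}\leq l\int hd\alpha_{n+l-1}^{x_0}.\]
So, for $l,r\in\N$, there is a finite $E_0=E_{l,r}$ for which the left-hand side is at most $4^{-l-r-1}$ for all $n$. Set
\[B:=\left\{y\in K|\ P_y(\sigma_l\notin E_{l,r})\leq2^{-l-r}\mbox{ for all }l,r\in\N\right\}.\]
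By Markov's inequality, $\alpha_n^{x_0}(B)\geq3/4$ for all $n$. The set $B$ satisfies \eqref{t1}, and it meets only the finitely many vertex sets $K_{i(e)}$, $e\in E_{1,1}$. By (ii), one of the sets $B\cap K_j\cap\{L\leq R\}$ is as required.
\hfill$\Box$

\begin{Corollary}\label{cas}
Suppose $\M$ is contractive, uniformly continuous and satisfies Condition \ref{ui}. Suppose that $x_0$ is edge tight, or that Condition \ref{lt} holds and $x_0$ is vertex recurrent. Then there is $\Lambda\in\tilde E(\M)$ such that $\limsup_n\alpha_n^{x_0}(K_j)>0$ for all $j$ with $\Lambda(T_j)>0$.
\end{Corollary}
{\it Proof.} Combine Lemma \ref{suf} (iii) with Theorem \ref{main} (i) and (ii).
\hfill$\Box$

\begin{Remark}
Theorem 5 of \cite{Wer} is contained in the above. Its part (i) follows from Corollary \ref{cas}, because the uniform tightness on $N$ assumed there implies vertex recurrence, and a vertex with $\limsup_n\alpha_n^{x_0}(K_j)>0$ is reached from $x_0$ by arbitrarily long paths of positive probability. In its part (ii), $E(\M)\subset\Phi(P(\M))\subset\tilde E(\M)$, the first inclusion is now an equality, and the second holds because $F(\sigma)=Z_0\in K_{t(\sigma_0)}$. Its part (iii) follows from Theorem \ref{main} (iv) with $\psi(n)=4a^{-n/2}/(1-\sqrt a)$.
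\end{Remark}

As in \cite{Wer}, a uniformly continuous $\M$ is called {\it consistent} iff $F(\Lambda)\in P(\M)$ for all $\Lambda\in\tilde E(\M)$. This includes the non-degenerate systems.

\begin{Corollary}\label{cim}
Suppose $\M$ is contractive.\\
(i) Suppose each $p_e|_{K_{i(e)}}$ is continuous and Condition \ref{lt} holds. Then $P(\M)$ is not empty if and only if some vertex set contains a bounded set $A$ which is closed in $K$ and has $\alpha(A)>0$.\\
(ii) Suppose Condition \ref{ui} holds, and $\M$ is consistent or $U$ is Feller. Then $P(\M)$ is not empty if and only if there is an edge tight point. Under Condition \ref{lt}, this is also equivalent to the existence of a vertex recurrent point.
\end{Corollary}
{\it Proof.} (i) By induction, each $p_u$ is continuous on each vertex set. Indeed, $p_{ue}=p_u\cdot p_e\circ w_u$, and the second factor is bounded and is continuous, relative to the vertex set, wherever $p_u>0$. So, by Lemma \ref{suf} (i), all closed bounded sets contained in a vertex set are regular, and Theorem \ref{main} (i) applies.

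(ii) The sufficiency follows from Corollary \ref{cas} in the consistent case, and from Lemma \ref{suf} (iii) and Theorem \ref{ex} (iii) in the Feller case.

Let $\mu\in P(\M)$. By Birkhoff's theorem, the frequency $g_e$ of $e$ in $(\sigma_1,\sigma_2,...)$ exists $\Phi(\mu)$-a.e. The sum $\sum_eg_e$ is at most one and has the integral one, so it equals one almost everywhere. For $\mu$-a.e. $x_0$, the same holds $P_{x_0}$-a.e. For such $x_0$, $\int p_ed\alpha_n^{x_0}\to\int g_edP_{x_0}$ for all $e$, and the limit is a probability vector. Hence $x_0$ is edge tight. It is also vertex recurrent, as $p_e\leq1_{K_{i(e)}}$.
\hfill$\Box$

\section{Examples and applications}

The first three examples lie outside the hypotheses of \cite{Wer}. The others test the limits of the results.

\begin{Example}
Let $K$ be the set of left-infinite sequences over a countable alphabet $E$, with $d(x,y):=2^{-n}$ where $n$ is the length of the longest common suffix. Let $w_ex:=xe$ and $p_e(x):=g(xe)$ for a Borel $g$-function. This system has one vertex, $a=1/2$ and $b\leq1$, and $P(\M)$ is the set of $g$-measures. By Theorem \ref{main} (i), a $g$-measure exists if and only if $\alpha(A)>0$ for a closed set $A$ of pasts on which \eqref{t1} holds and all $p_u|_A$ are continuous. For a finite alphabet, \eqref{t1} is void. In contrast to the sufficient conditions in \cite{GP} and \cite{FGP}, the set of discontinuities of $g$ is not required to be small. If $g$ is continuous, then $U$ is Feller, and by Corollary \ref{cim} (ii) a $g$-measure exists if and only if the expected frequencies of the letters are uniformly tight for one past.
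\end{Example}

\begin{Example}
Let $K$ be a Banach space and $w_n(x):=x/2+v_n$ with $\|v_n\|=n$, $n\in\N$. Let $p_n$ be continuous probability functions with
\[\sup_{x\in K}\sum_np_n(x)\log^2(n+2)<\infty.\]
Then $U$ is Feller and Conditions \ref{lt} and \ref{ui} hold, so an invariant measure exists by Corollary \ref{cim} (ii). The assumption allows $\sup p_n\geq\log^{-2}(n+2)$ for all $n$. In that case $b=\infty$, and there is no dominating Markov chain.
\end{Example}

\begin{Example}
Let $K:=[0,1]$, $w_0(x):=x/(1+x)$ and $w_1(x):=1/(1+x)$, with arbitrary Borel probability functions. For both maps,
\[|w_ex-w_ey|=\frac{|x-y|}{(1+x)(1+y)}\leq\frac{|x-y|}{1+|x-y|}.\]
So the system is not contractive, but $\Delta_n\leq1/n$. Theorems \ref{bij} and \ref{ex} apply, and every Borel set is tame.
\end{Example}

\begin{Example}
This example shows that the limit in density is needed in Theorem \ref{main} (ii). Let $(q_n)_{n\in\N}$ be a positive probability vector and $K:=\mathbb{R}$. For $n\in\N$, set
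\begin{eqnarray*}
w_{-n}(x):=\frac x2-n,&\ &p_{-n}(x):=\max\{0,1-|x-2n|\},\\
w_n(x):=\frac x2+2n,&\ &p_n(x):=q_n\left(1-\sum_{k\in\N}p_{-k}(x)\right).
\end{eqnarray*}
The system is contractive and uniformly continuous. It jumps from $0$ to $2n$ with probability $q_n$ and then returns to $0$. So $\mu:=(\delta_0+\sum_nq_n\delta_{2n})/2$ is invariant, and \eqref{log} is equivalent to $\sum_nq_n\log n<\infty$. We have $X_m-Z_0=2^{-m}(x_1-Z_{-m})$, and the non-zero terms of $(Z_{-m})$ are independent and equal $2n$ with probability $q_n$. If the series diverges, then $(X_m)$ is almost surely unbounded by the Borel--Cantelli lemma. Thus, for every choice of the base point, $\Phi(\mu)\in E(\M)$ if and only if \eqref{log} holds.
\end{Example}

\begin{Example}\label{tr}
Condition \ref{ui} cannot be weakened to $\beta(1)<\infty$ in Corollaries \ref{cas} and \ref{cim}, even with one vertex and a dominating Markov chain. Let $K:=\{2^h|\ h\in\N\}\subset\mathbb{R}$ and $x_1:=2$. For $k\geq0$, let $w_k$ be the constant map to $2^{2^{k+1}}$, and let $p_k(2^h):=\min\{1,2^{2-k}\}$ if $2^{k-1}<h\leq2^k$ and $p_k(2^h):=0$ otherwise. With the remaining probability, apply $x\mapsto\max\{x/2,2\}$.

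This system is uniformly continuous and contractive with $a=1/2$. It has a dominating Markov chain, and $\beta(1)\leq8\log2$. From $h=2^k$, the next power of two which $h$ reaches is $2^{k+1}$ or $2^{k-1}$. The latter is impossible for $k\leq2$, and has the probability $(1-2^{2-k})^{2^{k-1}}\leq e^{-2}<1/2$ for $k\geq3$. Hence the chain tends to infinity almost surely from every point, and $P(\M)$ is empty. Since the vertex set is closed, $\tilde E_*(\M)=E_*(\M)$ is empty too.
\end{Example}

\begin{Example}
None of the four properties of a regular set can be omitted in Theorem \ref{ex} (i). In each of the following contractive systems, $P(\M)$ is empty, $\alpha(A)=1$, and $A$ lacks just one of them.

(a) In Example \ref{tr}, $A:=K$ violates only \eqref{t2}.

(b) Let $K:=\N$ with the discrete metric, $w_n:=n+1$ and $p_n:=1_{\{n\}}$. Then $A:=K$ violates only \eqref{t1}. As $b\leq1$, this also shows that the dominating Markov chain cannot simply be deleted from the main theorem of \cite{Wer}.

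(c) Let $K:=[0,1]$, $w_0(x):=x/2$, $w_1:=1$, $p_0:=1_{(0,1]}$ and $p_1:=1_{\{0\}}$. With one vertex, $A:=K$ is closed and tame, but $p_0|_A$ is discontinuous.

(d) For the same dynamics with the vertex sets $\{0\}$ and $(0,1]$, the set $A:=(0,1]$ is tame and all $p_u|_A$ are constant, but $A$ is not closed.
\end{Example}

\end{document}
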